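\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\xd}{\,\mathrm d}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\bq}{\mathbf q}
\newcommand{\bv}{\mathbf v}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\err}{err}
\renewcommand{\div}{\operatorname{div}}
\allowdisplaybreaks

\title[Sharp local asymptotics in Lipschitz domains]
{Sharp local asymptotics\\ for nonlocal convective Cahn-Hilliard equations\\ with singular potential in Lipschitz domains}
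\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that solutions of the nonlocal convective Cahn-Hilliard equation with interaction range $\ep$ converge to the local solution with rate $\ep$ in every bounded Lipschitz domain. The result covers the polynomial, logarithmic and double-obstacle potentials, initial data of finite energy, and velocities with an integrable time derivative. No separation from the pure phases is required. The rate is optimal, and it fails in some domains that are of class $C^{0,\alpha}$ for every $\alpha<1$. For an arbitrary maximal monotone graph and a velocity with no regularity in time we obtain the rate $\ep^{8/11}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we quantify the nonlocal-to-local convergence theorem of Davoli, Scarpa and Trussardi \cite[Theorem~2.3]{DST}, and we remove from it the smoothness of the domain. In particular, we obtain the optimal order of convergence for the logarithmic and double-obstacle potentials in an arbitrary Lipschitz domain.

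The Cahn-Hilliard equation \cite{CH} describes phase separation in a binary mixture. Its nonlocal version was derived from a lattice gas by Giacomin and Lebowitz \cite{GL}. In the presence of a given velocity field $\bv$, the nonlocal system is
\begin{equation}\label{NL}
\begin{aligned}
\partial_tu_\ep-\Delta\mu_\ep&=-\div(u_\ep\bv)&&\text{in }(0,T)\times\Omega,\\
\mu_\ep&\in(J_\ep*1)u_\ep-J_\ep*u_\ep+\gamma(u_\ep)+\Pi(u_\ep)&&\text{in }(0,T)\times\Omega,
\end{aligned}
\end{equation}
and the local one is
\begin{equation}\label{L}
\begin{aligned}
\partial_tu-\Delta\mu&=-\div(u\bv)&&\text{in }(0,T)\times\Omega,\\
\mu&\in-\Delta u+\gamma(u)+\Pi(u)&&\text{in }(0,T)\times\Omega.
\end{aligned}
\end{equation}
Both are complemented by initial and no-flux conditions, and \eqref{L} also by $\partial_{\bf n}u=0$. The maximal monotone graph $\gamma$ and the Lipschitz function $\Pi$ add up to the subdifferential of a double-well potential. The standard examples are
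\begin{gather*}
F_{\rm pol}(s)=\tfrac14(s^2-1)^2,\qquad F_{\rm ob}(s)=I_{[-1,1]}(s)+\tfrac12(1-s^2),\\
F_{\log}(s)=\tfrac\theta2\big((1+s)\log(1+s)+(1-s)\log(1-s)\big)-\tfrac{\theta_c}2s^2 .
\end{gather*}

The convergence of the underlying energies goes back to Bourgain, Brezis and Mironescu \cite{BBM} and to Ponce \cite{P1,P2}. Convergence of the evolutions was proved by compactness on the torus in \cite{MRST,DRST}, and in smooth domains in \cite{DSTv} (with viscosity) and \cite{DST} (without).

The closest quantitative result is due to Abels and Hurm \cite{AH}. For compactly supported kernels and $C^3$ domains, they show that the nonlocal operator approximates the Neumann Laplacian of an $H^3$ function with an $L^2$ error of order $\sqrt\ep$. They deduce the rate $\sqrt\ep$ for the Cahn-Hilliard equation when the limit lies in $L^2(0,T;H^3(\Omega))$. This method was applied to a Navier-Stokes-Cahn-Hilliard system with strictly separated limit in \cite{HKP}, and the operator estimate was extended to $L^p$ and to anisotropic kernels in \cite{AHK}. For the fractional Laplacian with exterior Neumann conditions, a rate as $s\to1$ is proved in \cite{BF}, again for regular domains and limits in $L^2(0,T;H^3(\Omega))$.

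This regularity is not available here. A single re-entrant corner destroys the $H^2$ regularity of $u$, and for the obstacle potential $H^3$ regularity cannot be expected even in smooth domains.

Our main results are the following. Errors are measured in $C^0([0,T];H^1(\Omega)^*)\cap L^2(0,T;L^2(\Omega))$, the domain is Lipschitz, and the kernel has compact support.
\begin{itemize}
\item Theorem~\ref{thmA} gives the rate $\ep^{8/11}$ for all potentials, velocities and initial data admitted in \cite{DST}.
\item Theorem~\ref{thmB} gives the rate $\ep$ for a class of potentials containing $F_{\rm pol}$, $F_{\log}$ and $F_{\rm ob}$, if in addition $\partial_t\bv\in L^1(0,T;L^3(\Omega)^d)$.
\item Theorem~\ref{thmC} shows that the rate $\ep$ cannot be improved, and that Lipschitz domains cannot be replaced by H\"older ones.
\end{itemize}
Kernels with unbounded support are treated, with a weaker rate, in Theorem~\ref{thmD}.

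We briefly describe the proof of Theorem~\ref{thmB}. Up to a harmless remainder, the consistency error is generated by the restriction of $\nabla u$ to a boundary layer of width $\ep$. The $L^2$ norm of this restriction is of order $\sqrt\ep$, and so is the rate given by a direct energy estimate. In linear problems a second factor $\sqrt\ep$ can be gained by duality, as is familiar in homogenization (see, e.g., \cite{KLS}). Here this is not enough, because adding the linear corrector to $u$ may push it out of the domain of the potential. We therefore split the corrector into pieces of finite range $\delta=\ep,2\ep,4\ep,\dots$, and we keep the piece of range $\delta$ only where the distance of $u$ from the pure phases exceeds a multiple of $\delta^{3/2}$. By the Harnack inequality, the retained pieces stay away from the singularities. The discarded ones are small, because $\nabla u$ is small where $u$ is almost extremal. Our layer estimates use the domain variations of Savar\'e \cite{Sav}, and the splitting is a dyadic variant of the finite-range decomposition of Bauerschmidt \cite{Bau}.

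Section~\ref{sec:main} lists the assumptions and the statements. Section~\ref{sec:prelim} develops the linear tools, and Section~\ref{sec:wp} deals with well-posedness and uniform estimates. The rates are proved in Section~\ref{sec:asy}. Section~\ref{sec:ext} treats optimality and long-range kernels, and Section~\ref{sec:con} records what remains open.

\section{Setting and main results}\label{sec:main}

Unless otherwise stated, $\Omega\subset\R^d$, $d\in\{2,3\}$, is a bounded connected open set that is locally the epigraph of a Lipschitz function. The final time $T>0$ is fixed. Let $H:=L^2(\Omega)$ and $V:=H^1(\Omega)$. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for $L^2$ norms and products, $\|\cdot\|_p$ for $L^p$ norms, and $U_r(x)$ for open balls. The mean of $z\in V^*$ is $z_\Omega$, and $H_0$, $V_0^*$ are the subspaces of $H$, $V^*$ with zero mean. If $\cN$ is the inverse of the Neumann Laplacian on $V_0^*$, then $(y,z)_*:=(\nabla\cN y,\nabla\cN z)$ induces an equivalent norm $\|\cdot\|_*$ on $V_0^*$.

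\begin{description}
\item[H1] $J\in W^{1,1}(\R^d)$ is radial and nonnegative, vanishes outside $U_1(0)$, and satisfies $\int J(h)h_1^2\xd h=2$. We set $J_\ep(h):=\ep^{-d-2}J(h/\ep)$.
\item[H2] $\gamma=\partial\hat\gamma$, where $\hat\gamma:\R\to[0,+\infty]$ is convex and lower semicontinuous with $\hat\gamma(0)=0$. The function $\Pi=\hat\Pi'$ is Lipschitz, and $\hat\gamma+\hat\Pi$ is bounded from below. We set $I=(r_-,r_+):=\operatorname{Int}D(\gamma)$.
\item[H3] $\bv\in L^2(0,T;L^\infty(\Omega)^d)$.
\end{description}
The kernels of \cite{DST} correspond to $J(h)=\rho(|h|)|h|^{-\alpha}$. Convolutions with $J_\ep$ are taken over $\Omega$. For $\ep>0$ and $z\in H$ we define
\[
B_\ep z:=(J_\ep*1)z-J_\ep*z,\qquad
|z|_\ep^2:=(B_\ep z,z)=\frac12\int_{\Omega\times\Omega}J_\ep(x-y)|z(x)-z(y)|^2\xd x\xd y .
\]
The index $\ep=0$ refers to the local problem. Thus $|z|_0:=\|\nabla z\|$, which is $+\infty$ outside $V$, and $B_0=B$ is the self-adjoint operator in $H$ associated with this form. In general $D(B)\not\subset H^2(\Omega)$.
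\begin{description}
\item[H4] The data $u_{0,\ep}\in H$, $\ep\ge0$, with $u_0:=u_{0,0}$, satisfy
$\sup_{\ep\geq0}\big(|u_{0,\ep}|_\ep+\|\hat\gamma(u_{0,\ep})\|_1\big)<\infty$, and their means lie in a compact subset of $I$.
\end{description}

For $\ep\ge0$, a \emph{solution} is a triplet with $u_\ep\in H^1(0,T;V^*)\cap L^\infty(0,T;H)$, $\mu_\ep\in L^2(0,T;V)$ and $\xi_\ep\in L^2(0,T;H)$ such that $u_\ep(0)=u_{0,\ep}$ and, at almost every time, $u_\ep\in D(B_\ep)$ and
\begin{gather}
\langle\partial_tu_\ep,\varphi\rangle+(\nabla\mu_\ep,\nabla\varphi)=(u_\ep\bv,\nabla\varphi)\qquad\forall\,\varphi\in V,\label{weak1}\\
\mu_\ep=B_\ep u_\ep+\xi_\ep+\Pi(u_\ep),\qquad\xi_\ep\in\gamma(u_\ep)\quad\text{a.e.~in }\Omega.\label{weak2}
\end{gather}
For $\ep=0$ we write $(u,\mu,\xi)$. For small $\ep\geq0$ solutions exist and $u_\ep$ is unique (Proposition~\ref{prop:wp}). We set
\begin{align*}
\err_\ep&:=\|u_\ep-u\|_{C^0([0,T];V^*)}+\|u_\ep-u\|_{L^2(0,T;H)},\\
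\eta_\ep&:=\|u_{0,\ep}-u_0\|_{V^*}+|(u_{0,\ep}-u_0)_\Omega|^{1/2}.
\end{align*}
For every $u_0\in V$ with $\hat\gamma(u_0)\in L^1(\Omega)$ and $(u_0)_\Omega\in I$, the choice $u_{0,\ep}=u_0$ satisfies \textbf{H4} and gives $\eta_\ep=0$.

\begin{theorem}\label{thmA}
Assume \textbf{H1}--\textbf{H4}. There are $C,\ep_0>0$ such that, for $0<\ep\le\ep_0$,
\begin{gather*}
\err_\ep\le C\big(\eta_\ep+\ep^{8/11}\big),\\
\int_0^T|u_\ep-u|_\ep^2\xd t\le C(\eta_\ep^2+\ep),\qquad
\|u_\ep-u\|_{L^\infty(0,T;H)}^2\le C(\err_\ep+\ep^2).
\end{gather*}
Moreover, $(\mu_\ep,\xi_\ep)$ is bounded in $L^2(0,T;V\times H)$. If $\eta_\ep\to0$, each of its weak limit points as $\ep\to0$ forms with $u$ a solution of the local problem.
\end{theorem}

For the sharp rate we use $m(s):=\min\{1,\,s-r_-,\,r_+-s\}$, $s\in\overline I$, and one more assumption.
\begin{description}
\item[H5] $\bv\in W^{1,1}(0,T;L^3(\Omega)^d)$, and on $I$ the graph $\gamma$ is a locally Lipschitz function with
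\[
m(s)\gamma'(s)\le C_\gamma\big(1+|\gamma(s)|\big)\qquad\text{for a.e.~}s\in I .
\]
\end{description}
The condition on $\gamma$ holds for $F_{\rm pol}$, where $m=1$ and $\gamma(s)=s^3$, for $F_{\log}$, where $\gamma'(s)=\theta/(1-s^2)$, and for $F_{\rm ob}$, where $\gamma=0$ on $I$. It also holds for singularities of power type.

\begin{theorem}\label{thmB}
Assume \textbf{H1}--\textbf{H5}. There are $C,\ep_0>0$ such that
\begin{equation}\label{sharp}
\err_\ep\le C(\eta_\ep+\ep)\qquad\text{for }0<\ep\le\ep_0 .
\end{equation}
\end{theorem}

\begin{theorem}\label{thmC}
Let $\Omega=(0,1)\times\omega$, where $\omega\subset\R^{d-1}$ is a bounded domain with continuous boundary. Assume \textbf{H1} and, if $\omega$ is not Lipschitz, that $J>0$ near the origin. Let $\gamma=\Pi=0$, $\bv=0$ and $u_{0,\ep}=u_0=\cos(\pi x_1)$. Then, for every $t\in(0,T]$,
\[
\liminf_{\ep\to0}\ep^{-1}\|u_\ep(t)-u(t)\|_{V^*}>0,
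\]
and this limit is $+\infty$ if $\omega$ has infinite perimeter. In particular, \eqref{sharp} fails in a three-dimensional domain that is of class $C^{0,\alpha}$ for every $\alpha<1$.
\end{theorem}

\section{Preliminaries}\label{sec:prelim}

From now on $\ep\le\ep_0$, where $\ep_0$ is decreased finitely many times. The constants $c,C>0$ do not depend on $\ep$, on time, or on the scales $\delta,\ell$ introduced below.

\subsection{Reflection across the boundary}
Let $\Sigma_s:=\{x\in\R^d:\dist(x,\partial\Omega)\le s\}$, so that $|\Omega\cap\Sigma_s|\le Cs$. The boundary has a two-sided bi-Lipschitz collar \cite[Theorem~2.3]{Licht}. Reflection in the collar gives an open set $\Omega'\supset\overline\Omega$ and a Lipschitz map $\Theta:\Omega'\to\overline\Omega$ that is the identity on $\overline\Omega$ and is bi-Lipschitz from $\Omega'\setminus\Omega$ onto a neighbourhood of $\partial\Omega$ in $\overline\Omega$. We set $\tilde z:=z\circ\Theta$. This extension is bounded in $L^p$ and in $H^1$, and
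\[
|\Theta(x)-x|\le C\dist(x,\Omega),\qquad|\nabla\tilde z|\le C|\nabla z|\circ\Theta,\qquad\int_Af\circ\Theta\le C\int_{\Theta(A)}f\quad(f\ge0).
\]

If $h\in D(B)$, a change of variables shows that $\tilde h$ solves in $\Omega'$ a uniformly elliptic equation in divergence form, with bounded measurable coefficients and a right-hand side dominated by $C|Bh|\circ\Theta$. Hence the inhomogeneous Harnack inequality \cite[Theorems~8.17, 8.18]{GT} applies. There is $r_0\in(0,1)$ such that, if $h\ge0$ and $Bh\in L^6(\Omega)$, then $\tilde h$ is continuous and
\begin{equation}\label{harnack}
\sup_{U_r(x)}\tilde h\le C\Big(\inf_{U_r(x)}\tilde h+r^{3/2}\|Bh\|_6\Big)\qquad\text{whenever }\dist(x,\Omega)\le r\le r_0 .
\end{equation}
Here we used $2-d/6\ge3/2$.

\subsection{The consistency error}
Let $K$ be the radial function that vanishes outside $U_1(0)$ and has gradient
$\nabla K(x)=-x\int_0^1s^{-d-1}J(x/s)\xd s$. Then $K\ge0$, $\|\nabla K\|_1\le\|J\|_1$, and
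\[
\int K=-\frac1d\int x\cdot\nabla K=\frac1{2d}\int J(h)|h|^2\xd h=1 .
\]
Define $P:H\to V$ by $Pz(y):=\int_{\R^d}K(x)\tilde z(y-\ep x)\xd x$. By the choice of $K$,
\begin{equation}\label{gradP}
\nabla Pz(y)=\int_0^1\!\!\int_{\R^d}J_\ep(h)\,h\,\tilde z(y+sh)\xd h\xd s .
\end{equation}
For $y\in\R^d$, with $y^-:=y-sh$ and $y^+:=y+(1-s)h$, set
\[
\cG z(y):=\frac12\int_0^1\!\!\int_{\R^d}J_\ep(h)\,h\,1_\Omega(y^-)1_\Omega(y^+)\big(z(y^+)-z(y^-)\big)\xd h\xd s,
\qquad\cD z:=1_\Omega\nabla Pz-\cG z .
\]
By \eqref{gradP} and the evenness of $J$, the field $\cD z$ vanishes outside $\Sigma_\ep$. We regard $\cD$ as an operator from $H$ to $L^2(\Sigma_\ep)^d$. Since $\cD1=0$, its adjoint $\cD^*$ takes values in $H_0$. For $\phi\in V$ we call
\[
\bq[\phi]:=1_{\Sigma_\ep}\nabla\tilde\phi
\]
the boundary flux of $\phi$. Finally, we fix a maximal $\ep$-separated set $\{x_i\}$ in $\{\dist(\cdot,\Omega)\le\ep\}$ and put
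\[
[z]_\ep^2:=\ep^{-2}\sum_i\inf_{a\in\R}\|\tilde z-a\|^2_{L^2(U_{2\ep}(x_i))}.
\]
These balls have bounded overlap. Hence $[z]_\ep\le C\ep^{-1}\|z\|$ and, by the Poincar\'e inequality, $[\phi]_\ep\le C\|\nabla\phi\|$.

\begin{lemma}\label{lem:cons}
Let $z\in H$ and $\phi\in V$.
\begin{enumerate}
\item[(a)] If $\phi\in D(B)$, then $B\phi-B_\ep\phi=(1-P)^*B\phi+\cD^*\bq[\phi]$.
\item[(b)] $\ep^{-1}\|z-Pz\|+\|\nabla Pz\|+\|\cD z\|\le C[z]_\ep$, and $\|\cD\phi\|\le C\|\nabla\tilde\phi\|_{L^2(\Sigma_{4\ep})}$.
\item[(c)] $[z]_\ep\le C|z|_\ep$, $\ |\phi|_\ep\le C\|\nabla\phi\|$, and $J_\ep*1\ge c\ep^{-2}$ in $\Omega$.
\end{enumerate}
Parts (a) and (b) only need $J\in L^1$ in place of $J\in W^{1,1}$, and their constants depend on $J$ only through $\|J\|_1$.
\end{lemma}

\begin{proof}
(a) Writing $\phi(x+h)-\phi(x)=\int_0^1h\cdot\nabla\tilde\phi(x+sh)\xd s$ and substituting $y=x+sh$, we find
\begin{equation}\label{formG}
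(B_\ep\phi,z)=\int\nabla\tilde\phi\cdot\cG z .
\end{equation}
Subtract this from $(B\phi,z)=(B\phi,z-Pz)+(\nabla\phi,\nabla Pz)$.

(b) The operators $1-P$, $\ep\nabla P$ and $\ep\cG$ annihilate constants. By the Minkowski inequality, the $L^2$ norms of their values on $U_\ep(x_i)$ are at most $C\|\tilde z-a\|_{L^2(U_{2\ep}(x_i))}$, for any $a\in\R$. Summing over $i$ gives the first bound, and also $\|\cG z\|\le C[z]_\ep$. For the second bound, sum only over the balls $U_\ep(x_i)$ that meet $\Sigma_\ep$, and use the Poincar\'e inequality.

(c) The second bound follows from \eqref{formG} with $z=\phi$. A radial $W^{1,1}$ function is continuous away from the origin, so $J\ge c$ on an annulus $\{r_1\le|h|\le r_1+3c_1\}$. By the cone property, for $x\in\Omega$ the set of $x'\in\Omega$ with $(r_1+c_1)\ep<|x-x'|<(r_1+2c_1)\ep$ has measure at least $c\ep^d$. This gives the third bound.

If $|x-y|<c_1\ep$, both $J_\ep(x-x')$ and $J_\ep(y-x')$ are at least $c\ep^{-d-2}$ on that set. Averaging $|z(x)-z(y)|^2\le2|z(x)-z(x')|^2+2|z(y)-z(x')|^2$ over it, we obtain
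\[
\ep^{-d-2}\int_{\{x,y\in\Omega,\ |x-y|<c_1\ep\}}|z(x)-z(y)|^2\xd x\xd y\le C|z|_\ep^2 .
\]
By the properties of $\Theta$, the same holds for $\tilde z$ on $\Omega'$, with a smaller constant $c_2$ in place of $c_1$. Any two points of $U_{2\ep}(x_i)$ are joined inside this ball by a bounded number of steps shorter than $c_2\ep$. The triangle inequality along such chains gives the first bound.
\end{proof}

For $z\in H_0$ we have $\|z\|^2=(z,Pz)+(z,z-Pz)\le\|z\|_*\|\nabla Pz\|+\|z\|\,\|z-Pz\|$. Hence
\begin{equation}\label{interp}
\|z\|^2\le C|z|_\ep\|z\|_*+C\ep^2|z|_\ep^2,\qquad\|z\|\le C|z|_\ep\qquad(z\in H_0).
\end{equation}
This is a quantitative form of inequalities in \cite{P1,DRST}, and it also holds for $\ep=0$. In particular $B_\ep$ is invertible on $H_0$, and all functions of $B_\ep$ below act on $H_0$. By duality, Lemma~\ref{lem:cons} gives
\begin{equation}\label{dual}
\|z\|_*\le C\|B_\ep^{-1/2}z\|\quad(z\in H_0),\qquad\|B_\ep^{-1/2}(1-P)^*g\|\le C\ep\|g\|\quad(g\in H).
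\end{equation}

\subsection{Boundary layer estimates}
The next lemma is a finite-difference version of the Rellich estimate of \cite{JK}. The method of proof is that of \cite{Sav}.

\begin{lemma}\label{lem:layer}
After decreasing $r_0$, for $\phi\in D(B)$, $x_0\in\partial\Omega$, $s>0$ and $0<r\le r_0$ we have
\begin{equation}\label{layerloc}
\int_{\Omega\cap\Sigma_s\cap U_r(x_0)}|\nabla\phi|^2\le C\,\frac sr\int_{\Omega\cap U_{3r}(x_0)}\big(|\nabla\phi|^2+r^2|B\phi|^2\big).
\end{equation}
Consequently,
\begin{equation}\label{layer}
\|\bq[\phi]\|^2+\|\cD\phi\|^2\le C\ep\|\nabla\phi\|\,\|B\phi\| .
\end{equation}
\end{lemma}

\begin{proof}
All balls are centred at $x_0$. Choose coordinates in which $\Omega$ coincides in $U_{4r}$ with the epigraph of an $L$-Lipschitz function, and let $a:=(1+L)s$. We may assume $a\le r/4$, since otherwise \eqref{layerloc} is trivial. Take $\zeta\in C_c^\infty(U_{3r};[0,1])$ with $\zeta=1$ on $U_{2r}$ and $|\nabla\zeta|\le2/r$. For $0\le\sigma\le a$, the map $\Phi_\sigma(x):=x+\sigma\zeta(x)e_d$ is a diffeomorphism with $|D\Phi_\sigma-\mathrm{Id}|\le2a/r$, and it sends $\Omega\cap U_{3r}$ into itself.

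A point $y\in\Omega\cap\Sigma_s\cap U_r$ has preimage $y-ae_d\notin\Omega$ under $\Phi_a$. So, for $\phi_a:=\phi\circ\Phi_a\in V$, a change of variables gives
\[
\|\nabla\phi_a\|^2\le\|\nabla\phi\|^2-\int_{\Omega\cap\Sigma_s\cap U_r}|\nabla\phi|^2+C\,\frac ar\int_{\Omega\cap U_{3r}}|\nabla\phi|^2 .
\]
By convexity, $\|\nabla\phi_a\|^2\ge\|\nabla\phi\|^2+2(B\phi,\phi_a-\phi)$. The function $\phi_a-\phi=\int_0^a\zeta\,(\partial_d\phi)\circ\Phi_\sigma\xd\sigma$ is supported in $U_{3r}$ and has norm at most $Ca\|\nabla\phi\|_{L^2(\Omega\cap U_{3r})}$. This proves \eqref{layerloc}.

Summing over a cover of $\partial\Omega$ with bounded overlap, we get
\[
\int_{\Omega\cap\Sigma_s}|\nabla\phi|^2\le Cs\big(r^{-1}\|\nabla\phi\|^2+r\|B\phi\|^2\big)
\]
for $s\le r/2$. For $s>r/2$ this is trivial. Since $\|\nabla\phi\|\le C\|B\phi\|$, we may take $r=c\|\nabla\phi\|/\|B\phi\|$. The choice $s=C\ep$ and Lemma~\ref{lem:cons}(b) yield \eqref{layer}.
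\end{proof}

The nonlocal operator inherits this estimate.

\begin{lemma}\label{lem:rellich}
For every $z\in H$ we have $\|\cD z\|^2\le C\ep|z|_\ep\|B_\ep z\|$.
\end{lemma}

\begin{proof}
Let $\phi:=\cN B_\ep z$, so that $B\phi=B_\ep z$ and, by \eqref{dual}, $\|\nabla\phi\|\le C|z|_\ep$. Since $B_\ep(z-\phi)=B\phi-B_\ep\phi$, Lemma~\ref{lem:cons} gives
\[
\|\cD(z-\phi)\|\le C|z-\phi|_\ep\le C\big(\ep\|B_\ep z\|+\|\bq[\phi]\|\big).
\]
The operator norm of $B_\ep$ is at most $2\|J\|_1\ep^{-2}$, whence $\ep\|B_\ep z\|\le C|z|_\ep$. We conclude by \eqref{layer}.
\end{proof}

The flux of a nonnegative function is smaller where the function itself is small. What matters in the next lemma is that $9/8>1$.

\begin{lemma}\label{lem:key}
There is $\delta_*=\delta_*(\Omega)\in(0,1/2)$ with the following property. Let $h\in D(B)$ satisfy $h\ge0$ and $\|Bh\|_6\le M$, and let $A\ge1$. Then, for $\ep\le\delta\le\delta_*$,
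\[
\int_{\{\tilde h\le AM\delta^{3/2}\}}|\bq[h]|^2\le C_A\,\ep M^2\delta^{9/8}.
\]
\end{lemma}

\begin{proof}
We may take $M=1$, and we allow constants to depend on $A$. By reflection it suffices to integrate $|\nabla h|^2$ over $\Omega\cap\Sigma_{C_1\ep}\cap\{h\le A\delta^{3/2}\}$, with $C_1=C_1(\Omega)$. Cover this set by balls of radius $r:=2C_1\delta\le r_0/3$ that meet it, are centred on $\partial\Omega$, and whose triples have bounded overlap. By \eqref{harnack}, $h<\lambda:=C\delta^{3/2}$ on the tripled balls. By \eqref{layerloc}, the integral is at most
\begin{equation}\label{key1}
C\,\frac\ep\delta\int_{\Omega\cap\Sigma_{3r}\cap\{h<\lambda\}}|\nabla h|^2+C\ep\delta\int_{\Omega\cap\Sigma_{3r}}|Bh|^2 .
\end{equation}
The second term is at most $C\ep\delta^{5/3}$ by the H\"older inequality.

For the first term, let $s:=6C_1\delta^{3/4}\ge3r$, and take a cut-off $\zeta$ equal to $1$ on $\Sigma_s$, supported in $\Sigma_{2s}$, with $|\nabla\zeta|\le1/s$. Testing $Bh$ with $(\lambda-h)^+\zeta^2$ and using $0\le(\lambda-h)^+\le\lambda$, we obtain
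\[
\int_{\{h<\lambda\}}\zeta^2|\nabla h|^2\le2\lambda\int_\Omega\zeta^2|Bh|+4\lambda^2\int_\Omega|\nabla\zeta|^2
\le C\big(\lambda s^{5/6}+\lambda^2s^{-1}\big)\le C\delta^{17/8}.
\]
Inserting this in \eqref{key1} completes the proof.
\end{proof}

\subsection{A finite-range decomposition}
As in \cite{Bau}, we use that polynomials in $B_\ep$ have finite range. Let $\cS:=\{2^k\ep:k=0,1,\dots\}$. All sums over $\delta$ or $\ell$ run over $\cS$.

With $\beta:=2\|J\|_1$, each point of the spectrum of $B_\ep$ can be written as $\sigma=\beta\ep^{-2}\sin^2\vartheta$. For $\delta=n\ep\in\cS$ set
\[
p_\delta(\sigma):=\Big(\frac{\sin n\vartheta}{n\sin\vartheta}\Big)^2,\qquad
\psi_\delta:=\beta^{-1}\delta^2p_\delta^2,\qquad\cT_\delta:=\psi_\delta(B_\ep)\cD^* .
\]
The Fej\'er kernel $p_\delta$ is a polynomial of degree $n-1$ in $\sigma$. On the spectrum it satisfies $0\le p_\delta\le\min\{1,\beta/(\delta^2\sigma)\}$. Moreover $p_\ep=1$ and $p_\delta-p_{2\delta}=p_\delta\sin^2(n\vartheta)=\sigma\psi_\delta$. Therefore
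\begin{equation}\label{decomp}
\cD^*=p_\ell(B_\ep)\cD^*+\sum_{\delta<\ell}B_\ep\cT_\delta\qquad(\ell\in\cS).
\end{equation}

\begin{lemma}\label{lem:T}
For $\bq\in L^2(\Sigma_\ep)^d$ and $\delta\in\cS$,
\begin{gather}
\delta^{-3/2}\|\cT_\delta\bq\|_*+\delta^{-1/2}\|\cT_\delta\bq\|+\delta^{1/2}|\cT_\delta\bq|_\ep\le C\sqrt\ep\,\|\bq\|,\label{T1}\\
\|B_\ep^{-1/2}p_\delta(B_\ep)\cD^*\bq\|\le C\sqrt\ep\,\delta^{-1/2}\|\bq\|.\label{T2}
\end{gather}
There is $R=R(\Omega)\ge1$ such that, if $\bq$ vanishes outside a set $A$, then $\cT_\delta\bq$ and $P\cT_\delta\bq$ vanish outside $\bigcup_{y\in A}U_{R\delta}(y)$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:rellich} to $f(B_\ep)z$ and pass to the adjoint. For every bounded Borel function $f$ on the spectrum of $B_\ep$ in $H_0$, this gives
\[
\|f(B_\ep)\cD^*\bq\|^2\le C\ep\,\big(\sup\sigma^{1/2}|f|\big)\big(\sup\sigma|f|\big)\,\|\bq\|^2 .
\]
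We have $\sigma^a\psi_\delta\le C\delta^{2-2a}$ for $0\le a\le2$, and $\sigma^ap_\delta\le C\delta^{-2a}$ for $0\le a\le1$. The choices $f=\sigma^{-1/2}\psi_\delta$, $\psi_\delta$, $\sigma^{1/2}\psi_\delta$, together with \eqref{dual}, give \eqref{T1}. The choice $f=\sigma^{-1/2}p_\delta$ gives \eqref{T2}. Finally, each of $\cD^*$, $B_\ep$ and $P$ enlarges supports by at most $C\ep$, and $\psi_\delta$ has degree less than $2\delta/\ep$.
\end{proof}

\section{The nonlocal and the local problem}\label{sec:wp}

\subsection{Well-posedness and uniform estimates}
For smooth domains, existence and the energy bounds are in \cite{DST}. To see that Lipschitz regularity suffices, we follow the subdifferential approach of \cite{KNP}.

\begin{proposition}\label{prop:wp}
Assume \textbf{H1}--\textbf{H4}. For $0\le\ep\le\ep_0$ a solution exists, and $u_\ep$ is unique. Every solution satisfies
\begin{gather}
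\sup_{[0,T]}\big(\|u_\ep\|+|u_\ep|_\ep\big)+\int_0^T\big(\|\partial_tu_\ep\|_*^2+\|\nabla\mu_\ep\|^2\big)\xd t\le C,\label{est1}\\
\|\mu_\ep\|_V+\|\xi_\ep\|_6+\|B_\ep u_\ep\|_6\le C\big(1+\|\nabla\mu_\ep\|\big)\qquad\text{a.e.~in }(0,T).\label{est2}
\end{gather}
\end{proposition}

\begin{proof}
\emph{Existence and uniqueness.} Let $a:=(u_{0,\ep})_\Omega$. On $a+V_0^*$ consider
\[
\mathcal E(z):=\tfrac12|z|_\ep^2+\int_\Omega(\hat\gamma+\hat\Pi)(z),
\]
extended by $+\infty$ outside $H$. By \eqref{interp}, $\mathcal E+C\|\cdot-a\|_*^2$ is convex and its sublevels are bounded in $H$. Hence it is lower semicontinuous.

If $\zeta\in\partial\mathcal E(z)$, then $z$ minimizes on $a+H_0$ the convex functional
\[
y\mapsto\tfrac12|y|_\ep^2+\int_\Omega\hat\gamma(y)-(\cN\zeta-\Pi(z),y).
\]
As a function of the prescribed mean, the infimum of this functional is convex and finite on $I$. It thus has a subgradient at $a$, which provides a Lagrange multiplier $\nu\in\R$. The Yosida approximations $\gamma_\lambda$ satisfy $(B_\ep y,\gamma_\lambda(y))\ge0$, so $B_\ep+\gamma$ is maximal monotone in $H$ \cite[Th\'eor\`eme~4.4]{Bre}. It follows that $\cN\zeta+\nu\in B_\ep z+\gamma(z)+\Pi(z)$. Conversely, this inclusion implies $\zeta\in\partial\mathcal E(z)$.

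For such a functional, a forcing in $L^2(0,T;V_0^*)$ and a datum of finite energy, the gradient flow has a unique $H^1$ solution, and the chain rule holds along it \cite[Lemme~3.3, Th\'eor\`eme~3.6, Proposition~3.12]{Bre}. So for $y\in L^2(0,T;H)$ we can solve \eqref{weak1}--\eqref{weak2} with $y\bv$ in place of $u_\ep\bv$. Let $\hat y$ and $\hat u$ be the differences of two inputs and of their outputs. Monotonicity and \eqref{interp} give
\[
\frac{\mathrm d}{\mathrm dt}\|\hat u\|_*^2+\|\hat u\|^2\le\frac12\|\hat y\|^2+C\big(1+\|\bv\|_\infty^2\big)\|\hat u\|_*^2 .
\]
The solution map is therefore a contraction in $L^2(0,T;H)$ with the weight $\exp(-C\int_0^t(1+\|\bv\|_\infty^2))$. Its fixed point is $u_\ep$.

\emph{Estimates.} The identity $\frac{\mathrm d}{\mathrm dt}\mathcal E(u_\ep)+\|\nabla\mu_\ep\|^2=(u_\ep\bv,\nabla\mu_\ep)$, \eqref{interp} and the Gronwall lemma yield \eqref{est1}. Monotonicity of $\gamma$, used at the points $a\pm c\in I$, gives $\xi_\ep(u_\ep-a)\ge c|\xi_\ep|-C(1+|u_\ep|)$. Testing \eqref{weak2} with $u_\ep-a$, we infer $\|\xi_\ep\|_1\le C(1+\|\nabla\mu_\ep\|)$. This bounds $(\mu_\ep)_\Omega$, and hence $\|\mu_\ep\|_V$.

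Next, $\|u_\ep\|_6\le C(1+\|\mu_\ep\|_V)$. For $\ep=0$ this follows from \eqref{est1}. For $\ep>0$, since $\xi_\ep u_\ep\ge0$ and $J_\ep*1\ge c\ep^{-2}$, equation \eqref{weak2} gives
\[
|u_\ep|\le C\ep^2\big(J_\ep*|u_\ep|+|\mu_\ep|+1\big).
\]
As $J\in W^{1,1}\subset L^{3/2}$, we have $\ep^2\|J_\ep\|_{3/2}\le C/\ep$. The Young inequality and Lemma~\ref{lem:cons} then show that
\[
\ep^2\|J_\ep*|u_\ep|\|_6\le C\|Pu_\ep\|_6+C\ep^{-1}\|u_\ep-Pu_\ep\|\le C .
\]

Finally, $u_\ep$ is the solution of $z+B_\ep z+\gamma(z)\ni g$, where $g:=\mu_\ep+u_\ep-\Pi(u_\ep)$. Replace $\gamma$ by $\gamma_\lambda$, test with truncations of $\gamma_\lambda(z)^5$, and let $\lambda\to0$. This gives $\|\xi_\ep\|_6\le\|g\|_6$, and \eqref{est2} follows by comparison.
\end{proof}

\subsection{Regularization of the local solution}

\begin{proposition}\label{prop:reg}
If in addition $\bv\in W^{1,1}(0,T;L^3(\Omega)^d)$, then for every $t\in(0,T]$
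\begin{equation}\label{reg}
\|Bu(t)\|_6^2+\int_t^T\|\partial_tu\|_V^2\le\frac Ct,\qquad
\int_t^T\|\partial_tu\|_V\le C\Big(1+\log\frac Tt\Big).
\end{equation}
\end{proposition}

\begin{proof}
Let $y:=u(\cdot+\tau)-u$ and test its equation with $\cN y$. Since $u$ is bounded in $L^6(\Omega)$ and $\bv$ in $L^3(\Omega)^d$, monotonicity and \eqref{interp} give
\[
\frac{\mathrm d}{\mathrm dt}\|y\|_*^2+\|\nabla y\|^2\le C\|y\|_*^2+C\|\bv(\cdot+\tau)-\bv\|_3\|y\|_* .
\]
Hence, for $0<s<t<T-\tau$,
\[
\sup_{[t,T-\tau]}\|y\|_*^2+\int_t^{T-\tau}\|\nabla y\|^2\le C\big(\|y(s)\|_*^2+\tau^2\big).
\]
By \eqref{est1}, the average of the right-hand side over $s\in(0,t)$ is at most $C\tau^2/t$. Letting $\tau\to0$, we bound $\|\partial_tu(t)\|_*^2$ and $\int_t^T\|\partial_tu\|_V^2$ by $C/t$.

Since $\|\nabla\mu\|\le\|\partial_tu\|_*+\|u\|_6\|\bv\|_3$, the bound on $Bu(t)$ follows from \eqref{est2} for almost every $t$. It extends to every $t$ because $u\in C^0((0,T];V)$. The last estimate follows from the Cauchy-Schwarz inequality on the intervals $(2^kt,2^{k+1}t)$.
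\end{proof}

\section{The nonlocal-to-local asymptotics}\label{sec:asy}

Let $e:=u_\ep-u$. Its mean $e_\Omega$ is constant in time, bounded, and satisfies $|e_\Omega|\le\eta_\ep^2$. Set $b:=1+\|\nabla\mu_\ep\|+\|\nabla\mu\|$. By Proposition~\ref{prop:wp}, $b$ is bounded in $L^2(0,T)$, and $Cb$ dominates the $L^6$ norms of $\xi_\ep$, $\xi$, $B_\ep u_\ep$ and $Bu$. Testing the difference of the equations with $\cN z$, we get for $z\in H_0$
\begin{equation}\label{error}
(\partial_te,z)_*+(B_\ep u_\ep-Bu,z)+(\xi_\ep-\xi,z)\le C\big(\|e\|^2+\|z\|^2\big)+\|\bv\|_\infty^2\|z\|_*^2 .
\end{equation}

\subsection{Arbitrary potentials: proof of Theorem~\ref{thmA}}\label{sec:A}
Put
\[
w:=B_\ep^{-1}(Bu-B_\ep u),\qquad\theta:=e-e_\Omega-w,
\]
so that $B_\ep\theta=B_\ep u_\ep-Bu$. For $\ell\in\cS$, $\ell\le1$, write $w=w_1+w_2$ with $w_1:=\sum_{\delta<\ell}\cT_\delta\bq[u]$. By \eqref{layer}, $\|\bq[u]\|\le C\sqrt\ep\,b$. By Lemma~\ref{lem:cons}(a), \eqref{dual}, \eqref{decomp} and Lemma~\ref{lem:T}, the function $w_1$ is supported in $\Sigma_{C\ell}$ and
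\begin{equation}\label{w12}
\|w_1\|\le C\ep\ell^{1/2}b,\qquad|w_2|_\ep\le C\ep\ell^{-1/2}b .
\end{equation}
The H\"older inequality gives $\|B_\ep\theta\|_{L^2(\Omega\cap\Sigma_{C\ell})}\le C\ell^{1/3}b$. Therefore
\[
(B_\ep u_\ep-Bu,e-e_\Omega)=|\theta|_\ep^2+(B_\ep\theta,w_1+w_2)\ge\tfrac12|\theta|_\ep^2-C\big(\ep\ell^{5/6}+\ep^2\ell^{-1}\big)b^2 .
\]
Choose $\ell$ comparable to $\ep^{6/11}$. Then the last term, as well as $\|w\|^2$, is at most $C\ep^{16/11}b^2$.

We take $z=e-e_\Omega$ in \eqref{error}. By monotonicity, $(\xi_\ep-\xi,z)\ge-Cb|e_\Omega|$. Since $\|\theta\|_*\le\|z\|_*+C\|w\|$, we can absorb $\|\theta\|^2$ by \eqref{interp}. We arrive at
\[
\frac{\mathrm d}{\mathrm dt}\|z\|_*^2+\tfrac12|\theta|_\ep^2\le C\big(1+\|\bv\|_\infty^2\big)\|z\|_*^2+C\big(\eta_\ep^2+\ep^{16/11}\big)b^2 .
\]
The Gronwall lemma bounds $\sup\|z\|_*^2+\int_0^T|\theta|_\ep^2$ by $C(\eta_\ep^2+\ep^{16/11})$, and the estimate of $\err_\ep$ follows. The second estimate of the theorem follows because \eqref{w12} with $\ell=\ep$ gives $|w|_\ep\le C\sqrt\ep\,b$. The third follows from \eqref{interp}, since $|e|_\ep\le C$.

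Finally, suppose $\eta_\ep\to0$. By \eqref{dual}, $B_\ep u_\ep-Bu=B_\ep\theta\to0$ in $L^2(0,T;V^*)$. As $\gamma$ is strongly-weakly closed, we can pass to the limit in \eqref{weak1}--\eqref{weak2} along any subsequence on which $(\mu_\ep,\xi_\ep)$ converges weakly.\qed

\subsection{A corrector adapted to the pure phases}
We now assume \textbf{H5}. For $s\in\overline I$ and $w\in\R$ let
\[
\Gamma(s,w):=\min\{|w|,\,w^2/m(s)\},
\]
with $\Gamma(s,w):=|w|$ if $m(s)=0$. This quantity measures how much monotonicity is lost when $s$ is shifted by $w$.

\begin{lemma}\label{lem:point}
If $\zeta\in\gamma(s)$, $\zeta'\in\gamma(s')$ and $w\in\R$, then
\[
(\zeta'-\zeta)(s'-s-w)\ge-C\big(1+|\zeta|+|\zeta'|\big)\Gamma(s,w).
\]
\end{lemma}

\begin{proof}
By monotonicity the left-hand side is at least $-|\zeta'-\zeta||w|$, which suffices when $|w|\ge m(s)/2$. The left-hand side is nonnegative when $|s'-s|>|w|$. In the remaining case $|s'-s|\le|w|<m(s)/2$. Between $s$ and $s'$ we then have $m\ge m(s)/2$ and $|\gamma|\le|\zeta|+|\zeta'|$. Thus \textbf{H5} gives $|\zeta'-\zeta|\le2C_\gamma(1+|\zeta|+|\zeta'|)|w|/m(s)$.
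\end{proof}

The following proposition is the core of the paper.

\begin{proposition}\label{prop:corr}
For $0<\ep\le\ep_0$ there is $w\in H^1(0,T;H_0)$ with $w(0)=0$ such that
\begin{align}
\|w\|_{L^2(0,T;H)}+\big\|B_\ep^{-1/2}\big(Bu-B_\ep(u+w)\big)\big\|_{L^2(0,T;H)}&\le C\ep,\label{C1}\\
\|\partial_tw\|_{L^1(0,T;V^*)}&\le C\ep,\label{C2}\\
\|\Gamma(u,w)\|_{L^2(0,T;L^{6/5}(\Omega))}&\le C\ep^2.\label{C3}
\end{align}
\end{proposition}

\begin{proof}
Decrease $\delta_*$ so that $R\delta_*\le r_0$, assume $\ep_0\le\delta_*$, and let $\ell_*$ be the element of $\cS$ in $(\delta_*/2,\delta_*]$. In this proof $\delta\in\cS$ and $\delta<\ell_*$. We set $u(t):=u(T)$ for $t>T$.

\smallskip
\emph{Step 1: the flux and its time averages.} Let
\[
\bq(t):=\bq[u(t)],\qquad\bq_\delta(t):=\frac1\tau\int_t^{t+\tau}\bq(s)\xd s,\qquad\tau:=\delta^{5/2}.
\]
Apply \eqref{layer} to $u(t)$ and to $u(s)-u(t)$. By \eqref{est1} and \eqref{reg}, for $0<t\le T$ and $s\ge t$,
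\begin{equation}\label{q0}
\|\bq(t)\|^2+\|\bq_\delta(t)\|^2\le C\ep t^{-1/2},\qquad
\|\bq(s)-\bq(t)\|^2\le C\ep t^{-1/2}\int_t^s\|\partial_tu\|_V .
\end{equation}
The last integral is at most $C((s-t)/t)^{1/2}$, so
\begin{equation}\label{q1}
\|\bq_\delta(t)-\bq(t)\|^2\le C\ep\,\delta^{5/4}\,t^{-1}.
\end{equation}
Moreover $\partial_t\bq_\delta=(\bq(\cdot+\tau)-\bq)/\tau$. By \eqref{q0}, the Cauchy-Schwarz inequality and \eqref{reg},
\begin{equation}\label{q2}
\int_{\delta^3}^T\|\partial_t\bq_\delta\|\xd t
\le C\sqrt{\frac\ep\tau}\int_{\delta^3}^Tt^{-1/4}\Big(\frac1\tau\int_t^{t+\tau}\|\partial_tu\|_V\Big)^{1/2}\xd t
\le C\sqrt\ep\,\delta^{-5/4}|\log\delta|^{1/2}.
\end{equation}

\smallskip
\emph{Step 2: definition of $w$.} Let $\fm:=m(\tilde u)$. For $y\in\Sigma_\ep$ let $\fm_\delta(t,y)$ be the mean of $\fm(t,\cdot)$ over $U_\delta(y)$. Apply \eqref{harnack} and \eqref{reg} to $u-r_-$ and $r_+-u$, whenever the endpoint is finite. We find $C_H\ge1$ such that
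\[
\sup_{U_{R\delta}(y)}\fm\le C_H\Big(\inf_{U_{R\delta}(y)}\fm+t^{-1/2}\delta^{3/2}\Big).
\]
Set $\lambda_\ell(t):=2C_Ht^{-1/2}\ell^{3/2}$. For $\delta\le\ell\le\ell_*$ it follows that
\begin{align}
\fm_\delta(t,y)\ge\lambda_\ell(t)\quad&\Longrightarrow\quad\fm(t,\cdot)\ge t^{-1/2}\ell^{3/2}\ \text{ on }U_{R\delta}(y),\label{far}\\
\fm_\delta(t,y)\le3\lambda_\ell(t)\quad&\Longrightarrow\quad\fm(t,y)\le4C_H\lambda_\ell(t).\label{near}
\end{align}
We claim that, for the same $\delta$ and $\ell$,
\begin{equation}\label{q3}
\int_{\{\fm_\delta\le3\lambda_\ell\}}\big(|\bq(t)|^2+|\bq_\delta(t)|^2\big)\le C\ep\,\ell^{9/8}\,t^{-1}.
\end{equation}
By \eqref{q1} it suffices to consider $\bq$. If $4C_H\lambda_\ell\ge1$, then $t^{1/2}\le C\ell^{3/2}$, and \eqref{q0} implies the claim. Otherwise, by \eqref{near}, at each point of the set one of $\tilde u-r_-$ and $r_+-\tilde u$ is at most $4C_H\lambda_\ell$. We then apply Lemma~\ref{lem:key} at scale $\ell$, with $M=Ct^{-1/2}$.

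Let $\chi(s):=\min\{1,(s-1)^+\}$, and define
\[
\chi_\delta:=\chi(\fm_\delta/\lambda_\delta),\qquad w:=\sum_{\delta<\ell_*}\cT_\delta(\chi_\delta\bq_\delta).
\]
Since $\fm\le1$, we have $\chi_\delta=0$ for $t\le\delta^3$. In particular $w=0$ for $t\le\ep^3$.

\smallskip
\emph{Step 3: proof of \eqref{C1}.} By \eqref{T1} and \eqref{q0},
$\|w(t)\|\le C\ep t^{-1/4}\sum_\delta\delta^{1/2}\le C\ep t^{-1/4}$. By Lemma~\ref{lem:cons}(a) and \eqref{decomp},
\[
Bu-B_\ep(u+w)=(1-P)^*Bu+p_{\ell_*}(B_\ep)\cD^*\bq+\sum_{\delta<\ell_*}B_\ep\cT_\delta(\bq-\chi_\delta\bq_\delta).
\]
The first two terms contribute at most $C\ep$ to \eqref{C1}, by \eqref{dual}, \eqref{T2} and \eqref{q0}. In the sum we write $\bq-\chi_\delta\bq_\delta=(1-\chi_\delta)\bq+\chi_\delta(\bq-\bq_\delta)$. The factor $1-\chi_\delta$ vanishes where $\fm_\delta\ge2\lambda_\delta$. So \eqref{q0}, \eqref{q1} and \eqref{q3} give
\[
\int_0^T\|\bq-\chi_\delta\bq_\delta\|^2\xd t\le C\ep\int_0^T\min\{t^{-1/2},\delta^{9/8}t^{-1}\}\xd t\le C\ep\,\delta^{9/8}|\log\delta| .
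\]
By \eqref{T1}, the sum contributes at most $C\ep\sum_\delta\delta^{1/16}|\log\delta|^{1/2}\le C\ep$.

\smallskip
\emph{Step 4: proof of \eqref{C2}.} Since $m$ is $1$-Lipschitz and $d\le3$,
\[
|\partial_t\fm_\delta|\le C\delta^{-d/6}\|\partial_tu\|_6\le C\delta^{-1/2}\|\partial_tu\|_V .
\]
Also $|\lambda_\delta'|=\lambda_\delta/(2t)$. Therefore
\[
|\partial_t\chi_\delta|\le C\big(t^{1/2}\delta^{-2}\|\partial_tu\|_V+t^{-1}\big)1_{\{\fm_\delta\le2\lambda_\delta\}},
\]
and in particular $w\in H^1(0,T;H_0)$. We use \eqref{q3} for the first summand and \eqref{q0} for the second:
\begin{align*}
\int_{\delta^3}^T\|\bq_\delta\,\partial_t\chi_\delta\|\xd t
&\le C\sqrt\ep\int_{\delta^3}^T\big(\delta^{-23/16}\|\partial_tu\|_V+t^{-5/4}\big)\xd t\\
&\le C\sqrt\ep\,\big(\delta^{-23/16}|\log\delta|+\delta^{-3/4}\big).
\end{align*}
Together with \eqref{q2} and \eqref{T1}, this yields
\[
\int_0^T\|\partial_tw\|_*\xd t\le C\sqrt\ep\sum_\delta\delta^{3/2}\int_{\delta^3}^T\|\partial_t(\chi_\delta\bq_\delta)\|\xd t
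\le C\ep\sum_\delta\delta^{1/16}|\log\delta|\le C\ep .
\]

\smallskip
\emph{Step 5: proof of \eqref{C3}.} Fix $t$. We partition $\{\fm_\delta\ge\lambda_\delta\}$ into the sets
\[
A_{\delta,\ell}:=\{\lambda_\ell\le\fm_\delta<\lambda_{2\ell}\}\quad(\ell\in\cS,\ \delta\le\ell<\ell_*),\qquad
A_{\delta,\ell_*}:=\{\fm_\delta\ge\lambda_{\ell_*}\}.
\]
Then $w=\sum_\delta\sum_{\delta\le\ell\le\ell_*}w_{\delta,\ell}$, where $w_{\delta,\ell}:=\cT_\delta(1_{A_{\delta,\ell}}\chi_\delta\bq_\delta)$. We have
\[
\|1_{A_{\delta,\ell}}\bq_\delta\|\le C\sqrt\ep\,\ell^{9/16}t^{-1/2}.
\]
For $\ell<\ell_*$ this is \eqref{q3}, because $\lambda_{2\ell}\le3\lambda_\ell$. For $\ell=\ell_*$ it follows from \eqref{q0}. By \eqref{T1},
\[
\delta^{-1/2}\|w_{\delta,\ell}\|+\delta^{1/2}|w_{\delta,\ell}|_\ep\le C\ep\,\ell^{9/16}t^{-1/2}.
\]
By \eqref{far} and the last assertion of Lemma~\ref{lem:T}, both $w_{\delta,\ell}$ and $Pw_{\delta,\ell}$ vanish where $\fm<t^{-1/2}\ell^{3/2}$.

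For $z\in H_0$, Lemma~\ref{lem:cons} and the embedding $V\subset L^6(\Omega)$ give
\[
\|Pz\|_{12/5}\le\|Pz\|^{3/4}\|Pz\|_6^{1/4}\le C\|z\|^{3/4}|z|_\ep^{1/4},\qquad\|z-Pz\|\le C\ep|z|_\ep .
\]
Consequently,
\begin{align*}
\|\fm^{-1/2}Pw_{\delta,\ell}\|_{12/5}&\le C\ep\,t^{-1/4}\delta^{1/4}\ell^{-3/16},\\
\|\fm^{-2/5}(1-P)w_{\delta,\ell}\|&\le C\ep^2t^{-3/10}\delta^{-1/2}\ell^{-3/80}.
\end{align*}
We sum over $\ell\ge\delta$, and then over the active scales $\ep\le\delta\le t^{1/3}$:
\[
\|\fm^{-1/2}Pw\|_{12/5}\le C\ep\,t^{-1/4+1/48},\qquad
\|\fm^{-2/5}(w-Pw)\|\le C\ep^{117/80}t^{-3/10}.
\]
Finally, $\Gamma(s,y+z)\le4\Gamma(s,y)+4\Gamma(s,z)\le4m(s)^{-1}y^2+4m(s)^{-2/3}|z|^{5/3}$. Hence
\begin{align*}
\|\Gamma(u,w)\|_{6/5}&\le4\|\fm^{-1/2}Pw\|_{12/5}^2+4\|\fm^{-2/5}(w-Pw)\|^{5/3}\\
&\le C\ep^2t^{-11/24}+C\ep^{39/16}t^{-1/2}.
\end{align*}
The norm of the right-hand side in $L^2(\ep^3,T)$ is at most $C\ep^2$. Since $w=0$ for $t\le\ep^3$, this proves \eqref{C3}.
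\end{proof}

\subsection{The sharp rate: proof of Theorem~\ref{thmB}}
Let $w$ be given by Proposition~\ref{prop:corr}, and set
\[
\theta:=e-e_\Omega-w,\qquad g:=Bu-B_\ep(u+w).
\]
Then $B_\ep u_\ep-Bu=B_\ep\theta-g$. By Lemma~\ref{lem:point} and the H\"older inequality,
\[
(\xi_\ep-\xi,\theta)\ge-Cb\big(\|\Gamma(u,w)\|_{6/5}+|e_\Omega|\big).
\]
Take $z=\theta$ in \eqref{error} and absorb $\|\theta\|^2$ by \eqref{interp}. This gives
\begin{align*}
\frac{\mathrm d}{\mathrm dt}\|\theta\|_*^2+|\theta|_\ep^2\le{}&C\big(1+\|\bv\|_\infty^2\big)\|\theta\|_*^2+2\|\partial_tw\|_*\|\theta\|_*\\
&+C\big(\|B_\ep^{-1/2}g\|^2+\|w\|^2+b\,\|\Gamma(u,w)\|_{6/5}+b\,\eta_\ep^2\big).
\end{align*}
By \eqref{C1} and \eqref{C3}, the second line has integral at most $C(\eta_\ep^2+\ep^2)$. Also $\|\theta(0)\|_*\le C\eta_\ep$. The Gronwall lemma and \eqref{C2} yield
\[
\sup_{[0,T]}\|\theta\|_*^2+\int_0^T|\theta|_\ep^2\xd t\le C(\eta_\ep^2+\ep^2).
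\]
By \eqref{C1} and \eqref{C2}, $w$ is of order $\ep$ in $C^0([0,T];V^*)\cap L^2(0,T;H)$. With \eqref{interp}, this proves \eqref{sharp}.\qed

\section{Optimality and extensions}\label{sec:ext}

\subsection{Proof of Theorem~\ref{thmC}}
The embedding $V\subset H$ is compact in domains with continuous boundary, so $\cN$ is well defined. For fixed small $\ep$, the seminorm $|\cdot|_\ep$ is equivalent to $\|\cdot\|$ on $H_0$. If $\omega$ is Lipschitz, this follows from \eqref{interp}. Otherwise, note that $B_\ep$ is the multiplication by a positive continuous function on $\overline\Omega$ minus a compact operator, and that its kernel consists of the constants.

Thus $|\cdot|_\ep^2$ is a closed form in $V_0^*$. If $\mathcal A_\ep$ is the associated self-adjoint operator, then $u_\ep(t)=\exp(-t\mathcal A_\ep)u_0$. The local solution is $u(t)=\exp(-\pi^4t)u_0$, and $\|u_0\|_*^2=|\omega|/(2\pi^2)$.

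Write $h=(h_1,h')$. The integral of $|\cos\pi(x_1+h_1)-\cos\pi x_1|^2$ over $\{x_1:\ x_1,x_1+h_1\in(0,1)\}$ is at most $\pi^2h_1^2/2$. Therefore
\[
|u_0|_\ep^2\le\frac{\pi^2}4\int J(h)h_1^2\,|\omega\cap(\omega-\ep h')|\xd h=\pi^4(1-k_\ep)\|u_0\|_*^2,
\]
where
\[
k_\ep:=\frac1{2|\omega|}\int J(h)h_1^2\,|\omega\setminus(\omega-\ep h')|\xd h .
\]
The spectral theorem and the Jensen inequality give
$(u_\ep(t),u_0)_*\ge\exp(-\pi^4(1-k_\ep)t)\|u_0\|_*^2$. Hence
\[
\|u_\ep(t)-u(t)\|_*\ge\pi^4t\exp(-\pi^4t)\|u_0\|_*\,k_\ep .
\]

The function $h'\mapsto|\omega\setminus(\omega-h')|=\frac12\|1_\omega(\cdot+h')-1_\omega\|_1$ is subadditive and equals $|\omega|$ for $|h'|>\operatorname{diam}\omega$. It is thus at least $c\min\{1,|h'|\}$, and $k_\ep\ge c\ep$. If $\liminf k_\ep/\ep<\infty$, then the radial averages of the $L^1$ difference quotients of $1_\omega$ are bounded along a sequence. By the characterization of $BV$ in \cite{BBM}, this forces $1_\omega\in BV(\R^{d-1})$.

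For the last assertion take $\omega=\{0<x_2<1,\ 0<x_3<2+f(x_2)\}$, where $f$ is the Weierstrass function $\sum_{k\ge1}2^{-k}\cos(2^kx_2)$ multiplied by a nonzero cut-off in $C_c^\infty((0,1);[0,1])$. This $f$ is H\"older continuous of every order $\alpha<1$ and has unbounded variation, so $\omega$ has infinite perimeter.\qed

\subsection{Long-range kernels}
The next result covers all the kernels of \cite{DST}.

\begin{theorem}\label{thmD}
Assume \textbf{H1}--\textbf{H4}, but with no condition on the support of $J$. Let
\[
\kappa_\ep:=\int_{\R^d}J(h)|h|^2\min\{1,\ep|h|\}\xd h,
\]
which tends to $0$ with $\ep$. Then the conclusions of Theorem~\ref{thmA} hold, with the first two estimates replaced by
$\err_\ep^2+\int_0^T|u_\ep-u|_\ep^2\xd t\le C(\eta_\ep^2+\kappa_\ep)$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:cons}(c) remains true: its first and third bounds did not use the support of $J$, and the second is \cite[Theorem~1]{BBM}. Define $P$ from any fixed kernel satisfying \textbf{H1}. Then \eqref{interp}, \eqref{dual} and Proposition~\ref{prop:wp} hold with the same proofs. For $\ep\le s\le\ep_0$ we also have $[z]_s\le[Pz]_s+[z-Pz]_s\le C|z|_\ep$.

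Split $J=\sum_{j\ge0}J^j$ over the sets $\{|h|\le1\}$ and $\{2^{j-1}<|h|\le2^j\}$, $j\ge1$. Let $c_j:=\frac12\int J^jh_1^2$, so that $\sum_jc_j=1$. Then $B_\ep=\sum_jc_jB^j$, where $B^j$ is the operator at scale $s_j:=2^j\ep$ of a normalized radial kernel supported in the unit ball. The $L^1$ norms of these kernels are bounded uniformly in $j$. For $z\in H_0$,
\[
|(Bu-B^ju,z)|\le C\min\{1,s_j\}^{1/2}\|Bu\|\,|z|_\ep .
\]
If $s_j\le\ep_0$, this follows from Lemma~\ref{lem:cons}(a),(b) and \eqref{layer} at scale $s_j$. Otherwise it follows from $\|B^j\|\le Cs_j^{-2}\le C$ and \eqref{interp}.

Sum over $j$, and use the Cauchy-Schwarz inequality and $\kappa_\ep\ge\ep\kappa_1$. We find that $w:=B_\ep^{-1}(Bu-B_\ep u)$ satisfies $|w|_\ep^2\le C\kappa_\ep b^2$. With $\theta$ as in Section~\ref{sec:A},
\[
(B_\ep u_\ep-Bu,e-e_\Omega)\ge\tfrac12|\theta|_\ep^2-\tfrac12|w|_\ep^2,
\]
and the rest of that proof applies with $\kappa_\ep$ in place of $\ep^{16/11}$.
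\end{proof}

\section{Conclusions}\label{sec:con}

For the standard regular and singular potentials, the nonlocal convective Cahn-Hilliard equation approximates the local one to first order in every Lipschitz domain, starting from any datum of finite energy. The order is optimal, and so is the class of domains on the H\"older scale.

Two questions are not settled here. We do not know the optimal exponent in Lipschitz domains when \textbf{H5} is dropped, for instance when $\gamma$ has jumps inside $I$; our results place it in $[8/11,1]$. We also do not know whether the compact support of $J$ in Theorem~\ref{thmB} can be replaced by a finite third moment.

\begin{thebibliography}{99}

\bibitem{AH} H.~Abels and C.~Hurm. Strong nonlocal-to-local convergence of the Cahn-Hilliard equation and its operator. \emph{J. Differential Equations} 402 (2024), 593--624.

\bibitem{AHK} H.~Abels, C.~Hurm, and P.~Knopf. Nonlocal-to-local $L^p$-convergence of convolution operators with singular, anisotropic kernels. arXiv:2602.18183.

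\bibitem{BF} B.~Balzarotti and A.~Fanizza. Nonlocal-to-local asymptotics of the Cahn-Hilliard equation with nonlocal Neumann boundary conditions. arXiv:2612.16381.

\bibitem{Bau} R.~Bauerschmidt. A simple method for finite range decomposition of quadratic forms and Gaussian fields. \emph{Probab. Theory Related Fields} 157 (2013), 817--845.

\bibitem{BBM} J.~Bourgain, H.~Brezis, and P.~Mironescu. Another look at Sobolev spaces. In \emph{Optimal Control and Partial Differential Equations}, IOS Press, 2001, 439--455.

\bibitem{Bre} H.~Brezis. \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}. North-Holland, 1973.

\bibitem{CH} J.~W. Cahn and J.~E. Hilliard. Free energy of a nonuniform system. I. Interfacial free energy. \emph{J. Chem. Phys.} 28 (1958), 258--267.

\bibitem{DRST} E.~Davoli, H.~Ranetbauer, L.~Scarpa, and L.~Trussardi. Degenerate nonlocal Cahn-Hilliard equations: well-posedness, regularity and local asymptotics. \emph{Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire} 37 (2020), 627--651.

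\bibitem{DST} E.~Davoli, L.~Scarpa, and L.~Trussardi. Local asymptotics for nonlocal convective Cahn-Hilliard equations with $W^{1,1}$ kernel and singular potential. \emph{J. Differential Equations} 289 (2021), 35--58. arXiv:1911.12770.

\bibitem{DSTv} E.~Davoli, L.~Scarpa, and L.~Trussardi. Nonlocal-to-local convergence of Cahn-Hilliard equations: Neumann boundary conditions and viscosity terms. \emph{Arch. Ration. Mech. Anal.} 239 (2021), 117--149.

\bibitem{GL} G.~Giacomin and J.~L. Lebowitz. Phase segregation dynamics in particle systems with long range interactions. I. Macroscopic limits. \emph{J. Stat. Phys.} 87 (1997), 37--61.

\bibitem{GT} D.~Gilbarg and N.~S. Trudinger. \emph{Elliptic Partial Differential Equations of Second Order}. Springer, 2001.

\bibitem{HKP} C.~Hurm, P.~Knopf, and A.~Poiatti. Nonlocal-to-local convergence rates for strong solutions to a Navier-Stokes-Cahn-Hilliard system with singular potential. arXiv:2403.10947.

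\bibitem{JK} D.~Jerison and C.~E. Kenig. The Neumann problem on Lipschitz domains. \emph{Bull. Amer. Math. Soc.} 4 (1981), 203--207.

\bibitem{KLS} C.~E. Kenig, F.~Lin, and Z.~Shen. Convergence rates in $L^2$ for elliptic homogenization problems. \emph{Arch. Ration. Mech. Anal.} 203 (2012), 1009--1036.

\bibitem{KNP} N.~Kenmochi, M.~Niezg\'odka, and I.~Paw\l ow. Subdifferential operator approach to the Cahn-Hilliard equation with constraint. \emph{J. Differential Equations} 117 (1995), 320--356.

\bibitem{Licht} M.~W. Licht. Smoothed projections over weakly Lipschitz domains. \emph{Math. Comp.} 88 (2019), 179--210.

\bibitem{MRST} S.~Melchionna, H.~Ranetbauer, L.~Scarpa, and L.~Trussardi. From nonlocal to local Cahn-Hilliard equation. \emph{Adv. Math. Sci. Appl.} 28 (2019), 197--211.

\bibitem{P1} A.~C. Ponce. An estimate in the spirit of Poincar\'e's inequality. \emph{J. Eur. Math. Soc.} 6 (2004), 1--15.

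\bibitem{P2} A.~C. Ponce. A new approach to Sobolev spaces and connections to $\Gamma$-convergence. \emph{Calc. Var. Partial Differential Equations} 19 (2004), 229--255.

\bibitem{Sav} G.~Savar\'e. Regularity results for elliptic equations in Lipschitz domains. \emph{J. Funct. Anal.} 152 (1998), 176--201.

\end{thebibliography}
\end{document}
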